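\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\go}{G^{(0)}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\begin{document}

\title[The uniqueness theorem for groupoid $C^*$-algebras]
{A short proof of the uniqueness theorem for $C^*$-algebras of
Hausdorff \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Brown, Nagy, Reznikoff, Sims and Williams proved that faithfulness
  of a representation of the reduced $C^*$-algebra of a
  second-countable Hausdorff \'etale groupoid can be tested on the
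  subalgebra coming from the interior of the isotropy, and that
  certain states of this subalgebra extend uniquely. We derive both
  statements from one elementary topological lemma. The proof of
  faithfulness is a single norm estimate. It needs no state
  extensions, no $C^*$-algebras of isotropy groups and no Baire
  category argument, and it is valid without any countability
  hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz--Krieger uniqueness theorem \cite{CK} is the model for a
family of results that reduce faithfulness of a representation $\pi$
to faithfulness on a small subalgebra. Under a suitable freeness
hypothesis, this subalgebra is the range of a faithful conditional
expectation $\Phi$. The classical proof then compresses elements $a$
of a dense subalgebra to obtain $\|\Phi(a)\| \le \|\pi(a)\|$.
Arguments of this type for partial crossed products and for groupoids
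can be found in \cite{ELQ,Exel,Sims}; see also \cite{AS}.

Without freeness a larger subalgebra is needed. It was identified for
graphs by Szyma\'nski \cite{Szy} and by Nagy and Reznikoff \cite{NR},
and for higher-rank graphs by Brown, Nagy and Reznikoff \cite{BNR}.
Brown, Nagy, Reznikoff, Sims and Williams then treated every
second-countable Hausdorff \'etale groupoid $G$. Write $H$ for the
interior of the isotropy of $G$, and $X$ for the set of units whose
isotropy group is contained in $H$. Their main theorem
\cite[Theorem~3.1]{BNRSW} has two parts. The first says that states of
the algebra of $H$ that come from the isotropy group at a point of $X$
extend uniquely to the algebra of $G$. The second says that a
homomorphism of $C^*_r(G)$ is injective as soon as it is injective on
$C^*_r(H)$.

In \cite{BNRSW} the second part is deduced from the first. The
argument uses the Baire category theorem to show that $X$ is dense, a
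compression lemma proved by decomposing a function over bisections,
and Anderson's criterion \cite{And} for unique extension. It finishes
with an abstract uniqueness theorem and an approximation argument
showing that a direct sum of GNS representations is faithful. The
generalisations of Armstrong \cite{Arm} and of Eagle, Goerke and Laca
\cite{EGL} follow the same plan. Christensen and Neshveyev \cite{CN}
found a different route, which Starling also uses in \cite{Sta}. They
construct possibly exotic completions of the isotropy group algebras,
prove a limit formula for their norms, and compare the images of an
ideal $I$ and of $I \cap C^*_r(H)$ in these completions. Their route
also reaches the theorem through the density of $X$.

We show here that the classical inequality
$\|\Phi(a)\| \le \|\pi(a)\|$, with $\Phi$ the expectation onto
$C_0(\go)$, can be proved directly whenever $\pi$ is injective on
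$C^*_r(H)$. The point is to fix $f \in C_c(G)$ first and choose a unit
afterwards. Only the isotropy in the compact support of $f$ then
matters, and over a dense open set of units this isotropy lies in $H$.
At each such unit $u$ we can compress $f$ exactly into $C_c(H)$
without changing $f(u)$, and so $|f(u)| \le \|\pi(f)\|$. This one
estimate replaces both the state-extension argument and the theory of
isotropy completions. It makes no reference to $X$, so the Baire
category theorem and the countability hypothesis disappear as well.
The same compression gives the statement about states in a few lines.

The ingredients have the following sources. The strategy, including
choosing the point after the element, is the classical one recalled
above. Our Lemma~\ref{lem:key} is a version for a single function of
\cite[Lemma~3.3]{BNRSW}, where both the compression into $C_c(H)$ and
the nowhere-density observation appear. We prove it from scratch, and
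compactness in $\go \times \go$ takes the place of the decomposition
and case analysis used there. The identity $\psi(bab) = \psi(a)$ that
we use for states is standard, and serves the same purpose in
\cite{And} and \cite[Section~1.4]{CN}. Our contribution is the
observation that these ingredients suffice on their own.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main}
contains the whole proof. In Section~\ref{sec:pure}, which is not
needed for the theorem, we recover the density of the pure states with
unique extension when $G$ is second countable. We do not revisit the
results on maximal abelian subalgebras in \cite[Section~4]{BNRSW}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard \cite{Ren,Sims}. Since the
references often assume second countability, we include the short
proofs of the two facts about regular representations that we use.

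Let $G$ be a locally compact Hausdorff groupoid that is \'etale,
meaning that its range and source maps $r,s : G \to \go$ are local
homeomorphisms. The unit space $\go$ is open and closed in $G$. For
$u \in \go$, put $G_u = s^{-1}(u)$ and $G^u_u = r^{-1}(u) \cap G_u$.
The isotropy $\Iso(G) = \{\gamma : r(\gamma) = s(\gamma)\}$ is closed,
and its interior
\[
  H := \Iso(G)^\circ
\]
is an open subgroupoid containing $\go$. We write
$H_u = H \cap G^u_u$. Supports of functions are closed supports. For
open $U \subseteq G$, we identify $C_c(U)$ with
$\{f \in C_c(G) : \supp f \subseteq U\}$.

The full and reduced $C^*$-algebras $C^*(G)$ and $C^*_r(G)$ are
completions of the convolution $*$-algebra $C_c(G)$. Both norms agree
with the supremum norm on $C_c(\go)$, and
\begin{equation}\label{eq:bfb}
  (bfb)(\gamma) = b(r(\gamma))\, f(\gamma)\, b(s(\gamma))
  \qquad\text{for } b \in C_c(\go),\ f \in C_c(G).
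\end{equation}
The reduced norm is $\|f\|_r = \sup_u \|L^u(f)\|$, where the regular
representation $L^u$ acts on $\ell^2(G_u)$ by
$L^u(f)\delta_\gamma = \sum_{s(\alpha) = r(\gamma)}
f(\alpha)\delta_{\alpha\gamma}$. For $\gamma \in G$, the unitary
$R_\gamma : \delta_\alpha \mapsto \delta_{\alpha\gamma}$ intertwines
$L^{r(\gamma)}$ and $L^{s(\gamma)}$.

The formula $\Phi(a)(u) = (L^u(a)\delta_u \mid \delta_u)$ defines a
linear contraction $\Phi : C^*_r(G) \to C_0(\go)$ with
$\Phi(f) = f|_{\go}$ for $f \in C_c(G)$. Using $R_\gamma$, we get
$\Phi(a^*a)(r(\gamma)) = \|L^{s(\gamma)}(a)\delta_\gamma\|^2$ for
every $\gamma \in G$. So $\Phi$ is faithful: if $\Phi(a^*a) = 0$, then
$a = 0$.

The inclusion $C_c(H) \subseteq C_c(G)$ extends to homomorphisms
\[
  \iota : C^*(H) \to C^*(G)
  \qquad\text{and}\qquad
  \iota_r : C^*_r(H) \to C^*_r(G).
\]
Their ranges $M$ and $M_r$ are the closures of $C_c(H)$. The map
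$\iota_r$ is isometric. Indeed, each $G_u$ is partitioned by the
cosets $H_{r(\gamma)}\gamma$ with $\gamma \in G_u$, and $R_\gamma$
identifies the regular representation of $H$ at $r(\gamma)$ with the
action of $C_c(H)$ on $\ell^2(H_{r(\gamma)}\gamma)$.

Finally, suppose that $G^u_u = H_u$. A state $\varphi$ of $M$
\emph{factors through} $C^*(G^u_u)$ if there is a state $\omega$ of
$C^*(G^u_u)$ such that $\varphi(f) = \omega(f|_{G^u_u})$ for all
$f \in C_c(H)$. The definition for $M_r$ and $C^*_r(G^u_u)$ is the
same. A function $b \in C_c(\go)$ restricts to $b(u)$ times the
identity of the group algebra, so in both cases
\begin{equation}\label{eq:ev}
  \varphi(b) = b(u) \qquad\text{for } b \in C_c(\go).
\end{equation}

\section{The uniqueness theorem}\label{sec:main}

The following is \cite[Theorem~3.1]{BNRSW}, without the assumption of
second countability that is in force in that paper.

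\begin{thm}\label{thm:main}
  For every locally compact Hausdorff \'etale groupoid $G$, the
  following statements hold.
  \begin{enumerate}
  \item\label{it:states} Let $u$ be a unit with $G^u_u = H_u$. Each
    state of $M_r$ that factors through $C^*_r(G^u_u)$ has exactly one
    extension to a state of $C^*_r(G)$. Each state of $M$ that factors
    through $C^*(G^u_u)$ has exactly one extension to a state of
    $C^*(G)$.
  \item\label{it:inj} A $*$-homomorphism $\pi$ from $C^*_r(G)$ to a
    $C^*$-algebra is injective if and only if $\pi \circ \iota_r$ is
    injective.
  \end{enumerate}
\end{thm}

Both parts rest on the next lemma.

\begin{lemma}\label{lem:key}
  Let $f \in C_c(G)$, and put
  $X_f := \{u \in \go : G^u_u \cap \supp f \subseteq H\}$.
  \begin{enumerate}
  \item\label{it:dense} The set $X_f$ is open and dense in $\go$.
  \item\label{it:cut} For each $u \in X_f$ there is $b \in C_c(\go)$
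    with $0 \le b \le 1$, $b(u) = 1$ and $bfb \in C_c(H)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $K$ be the compact set $(\supp f) \setminus H$.

  (\ref{it:dense}) The complement of $X_f$ is $s(C)$, where
  $C := K \cap \Iso(G)$. The set $C$ is compact, and it has empty
  interior because every open subset of $\Iso(G)$ lies in $H$. Cover
  $C$ by finitely many open sets $B_i$ that $s$ maps homeomorphically
  onto open sets. Each $s(C \cap B_i)$ is nowhere dense in $s(B_i)$,
  and hence in $\go$. So the compact set $s(C)$ is a finite union of
  nowhere dense sets, and is therefore nowhere dense.

  (\ref{it:cut}) Since $u \in X_f$, the compact set
  $\{(r(\gamma), s(\gamma)) : \gamma \in K\}$ does not contain
  $(u,u)$. So it is disjoint from $V \times V$ for some open
  neighbourhood $V$ of $u$ in $\go$. Choose $b \in C_c(V)$ with
  $0 \le b \le 1$ and $b(u) = 1$. By~\eqref{eq:bfb},
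  \[
    \supp(bfb) \subseteq (\supp f) \cap r^{-1}(V) \cap s^{-1}(V)
    \subseteq (\supp f) \setminus K \subseteq H. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (\ref{it:states}) The argument is the same for the full and reduced
  algebras. Let $\varphi$ be the given state. It has a state extension
  by the Hahn--Banach theorem. Let $\psi$ be any such extension, with
  GNS representation $\rho$ and cyclic unit vector $\xi$. Fix
  $f \in C_c(G)$. Then $u \in X_f$, so we may take $b$ as in
  Lemma~\ref{lem:key}(\ref{it:cut}). We have $\|\rho(b)\xi\| \le 1$,
  and $(\rho(b)\xi \mid \xi) = \varphi(b) = 1$ by~\eqref{eq:ev}. Hence
  $\rho(b)\xi = \xi$, and
  \[
    \psi(f) = \big(\rho(f)\rho(b)\xi \mid \rho(b)\xi\big)
    = \psi(bfb) = \varphi(bfb).
  \]
  The right-hand side does not depend on $\psi$. Since $C_c(G)$ is
  dense, the extension is unique.

  (\ref{it:inj}) If $\pi$ is injective, then so is
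  $\pi \circ \iota_r$, because $\iota_r$ is isometric. Conversely,
  suppose that $\pi \circ \iota_r$ is injective. Then $\pi$ is
  injective, and hence isometric, on the $C^*$-algebra $M_r$. Let
  $f \in C_c(G)$ and $u \in X_f$, and take $b$ as in
  Lemma~\ref{lem:key}(\ref{it:cut}). Since $bfb \in M_r$ and
  $\|b\|_r \le 1$,
  \[
    |f(u)| = |\Phi(bfb)(u)| \le \|bfb\|_r = \|\pi(bfb)\|
    \le \|\pi(f)\|.
  \]
  As $f$ is continuous and $X_f$ is dense, it follows that
  $\|\Phi(f)\| \le \|\pi(f)\|$. By continuity,
  $\|\Phi(a)\| \le \|\pi(a)\|$ for all $a \in C^*_r(G)$. If
  $\pi(a) = 0$, then this inequality applied to $a^*a$ gives
  $\Phi(a^*a) = 0$, and so $a = 0$.
\end{proof}

\begin{remark}
  Let $F$ be any open subgroupoid of $G$ such that
  $\Iso(G) \setminus F$ has empty interior. The proofs of
  Lemma~\ref{lem:key} and of the norm estimate apply verbatim with $F$
  in place of $H$. So a homomorphism of $C^*_r(G)$ that is injective
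  on the closure of $C_c(F)$ is injective. Since $s$ is an open map,
  the condition on $F$ holds whenever $\{u : G^u_u \subseteq F\}$ is
  dense. This recovers the Hausdorff case of \cite[Theorem~4.7]{CN}.
\end{remark}

\section{Pure states and countability}\label{sec:pure}

Theorem~\ref{thm:main}(\ref{it:states}) concerns the units in
$X := \{u \in \go : G^u_u = H_u\}$. When $G$ is second countable,
there are enough of them to give the density statement announced in
the abstract of \cite{BNRSW}. To deduce it we use the following fact
\cite[Proposition~3.4.2(ii)]{Dix}: if the kernels of a family of
representations of a $C^*$-algebra have zero intersection, then every
pure state is a weak$^*$ limit of vector states of representations in
that family.

\begin{cor}
  Suppose that $G$ is second countable. Then $X$ is dense in $\go$,
  and the pure states of $M_r$ that extend uniquely to $C^*_r(G)$ are
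  weak$^*$ dense among all pure states of $M_r$.
\end{cor}

\begin{proof}
  Choose a sequence $f_n \in C_c(G)$ whose supports cover $G$. Then
  $X = \bigcap_n X_{f_n}$, which is dense by
  Lemma~\ref{lem:key}(\ref{it:dense}) and the Baire category theorem.

  For $u \in X$, the regular representation of $H$ at $u$ gives a
  surjective homomorphism $q_u : M_r \to C^*_r(G^u_u)$ extending
  restriction of functions, and
  $\Phi(a^*a)(u) = \|q_u(a)\delta_u\|^2$ for $a \in M_r$. Since $X$ is
  dense and $\Phi$ is faithful, the kernels of the $q_u$ have zero
  intersection. The same is then true of the irreducible
  representations $\sigma \circ q_u$, where $u \in X$ and $\sigma$ is
  an irreducible representation of $C^*_r(G^u_u)$. Their vector states
  are pure, and are dense among the pure states by the fact quoted
  above. They extend uniquely by
  Theorem~\ref{thm:main}(\ref{it:states}).
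\end{proof}

Without countability the set $X$ can be empty, so no argument that
relies on its density can give Theorem~\ref{thm:main}(\ref{it:inj}) in
general. Examples like the following one are well known; compare
\cite{BCFS}.

\begin{example}
  Give the group of maps $x \mapsto \pm x + t$ of the real line the
  discrete topology, and let $G$ be the transformation groupoid of its
  action on the line. A nontrivial group element fixes at most one
  point, so $H = \go$. Each point $u$ is fixed by the reflection
  $x \mapsto 2u - x$, so $X = \emptyset$. On the other hand, a compact
  subset of $G$ involves only finitely many group elements, so each
  $X_f$ has finite complement.
\end{example}

\end{document}
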